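# The exact maximum size of a bipartite 1-planar graph with given part sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(x,y)$ be the maximum number of edges of a bipartite 1-planar graph with parts of sizes $x\le y$. Huang, Ouyang and Dong proved that $f(x,y)\le 6x+2y-12$ for $x\ge2$, and this is exact when $y\ge 6x-12$. We determine $f$ in all remaining cases. For $3\le x\le y\le 6x-12$ it equals $\lfloor(18x+12y-36)/5\rfloor$, except on seven explicit infinite families and four sporadic pairs, where it is smaller by one. This completely answers a question of Sopena. We also solve a problem of Wang on drawings in a disc.

## 1. Introduction

A graph is *1-planar* if it can be drawn on the sphere so that each edge is crossed at most once. As usual, no edge crosses itself and adjacent edges do not cross. Graphs are simple unless called multigraphs.

Let $f(x,y)$ be the maximum number of edges of a bipartite 1-planar graph with parts of sizes $x\le y$, and put $n=x+y$. Sopena (see [3]) asked how many edges must be deleted from $K_{x,y}$ to make it 1-planar. This number is $xy-f(x,y)$. Since $K_{2,y}$ is planar, we assume $x\ge3$.

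### Previous results

* Karpov [5] proved that $f\le 3n-8$, and that $f\le 3n-9$ if $n$ is odd or $n=6$. These bounds are sharp as functions of $n$, and $f(x,x)=6x-8$ for $x\ge4$.
* Czap, Przybyło and Škrabuľáková [3] proved that $f\ge 2n+4x-12$ for $y\ge 6x-12$. For $y\le 6x-12$ they gave the lower bounds $3x+\frac52y-\frac{17}2$ (for $y\ge6$) and $4x+2y-8$ (for $x\ge4$).
* Huang, Ouyang and Dong [4] proved that $f\le 2n+4x-12$. This determines $f$ for $y\ge 6x-12$.
* Biedl and Wittnebel [2] studied independent sets $T$ of 1-planar graphs whose vertices all have degree at least 3. Let $T_d$ be the set of vertices of $T$ of degree $d$. A footnote to their Lemma 4 says that much the same proof gives
$$2|T_3|+\sum_{d\ge4}\bigl(3d+3\lceil d/3\rceil-12\bigr)|T_d|\le 12|V\setminus T|-24 .$$

In the last inequality the coefficient of $|T_d|$ is always at least $10d/3-8$. After discarding vertices of degree at most 2, it therefore implies
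$$f(x,y)\le \Phi(x,y):=\left\lfloor\frac{18x+12y-36}{5}\right\rfloor .\tag{1}$$
We have not seen (1) stated, but for this reason we do not claim it as new. An independent proof is included below.

For $y<6x-12$ these results leave a gap that is linear in $n$. At $y=2x$, up to additive constants, the lower bounds give $8x$. The upper bounds of [4], [5] and (1) give $10x$, $9x$ and $8.4x$.

### New results

Call a pair $(x,y)$ with $3\le x\le y\le 6x-12$ *exceptional* if at least one of the following holds:

1. $y=x+1$;
2. $y=x+3$ and $3\nmid x$;
3. $6x-12-y\in\{2,5,7,10,12\}$;
4. $(x,y)\in\{(3,3),(5,9),(8,14),(9,17)\}$.

**Theorem 1.** *For $3\le x\le y\le 6x-12$,*
$$f(x,y)=\begin{cases}\Phi(x,y)-1&\text{if $(x,y)$ is exceptional,}\\ \Phi(x,y)&\text{otherwise.}\end{cases}$$

Together with [3, 4], this determines $f(x,y)$ for every $x$ and $y$. Since
$$\Phi(x,y)=2n+4x-12-\left\lceil\tfrac25(6x-12-y)\right\rceil ,$$
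it strictly improves the main theorem of [4] whenever $y<6x-12$.

Both halves of the proof contain new results. The upper bound improves on (1) at every exceptional pair; the cases $y=x+1$ and $(3,3)$ already follow from [5]. The constructions close the linear gap and attain the upper bound for every pair.

A *disc drawing* of a bipartite graph is a 1-planar drawing in a closed disc with the part of size $x$ on the boundary and everything else in the interior. Let $g(x,y)$ be the maximum number of edges in such a drawing. Wang [6] proved that $g(x,y)\le 3x+2y-6$ for $3\le x\le y$, with equality when $y\ge 3x-6$, and posed the range $x\le y\le 3x-7$ as an open problem.

**Theorem 2.** *For $3\le x\le y\le 3x-7$ we have $g(x,y)=\lfloor(9x+12y-20)/5\rfloor$.*

### Notation

Throughout, $G$ is a bipartite 1-planar graph with $x\ge3$ *black* vertices, $y$ *white* vertices and $m$ edges. Its *slack* is
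$$\sigma=\sigma(G)=18x+12y-36-5m .$$
In Sections 2 and 3 we do not assume $x\le y$.

## 2. An identity for the slack

We use the standard device of surrounding each crossing by a 4-cycle and triangulating the rest. The black–black edges of these 4-cycles are the auxiliary edges of [3, 4].

In a plane multigraph on $V(G)$, call an edge *black*, *white* or *mixed* according to the colours of its ends. A *triangle* is a face bounded by a 3-cycle. A *kite* is a face bounded by a 4-cycle coloured black, black, white, white in this order.

**Lemma 3.** *Let $n\ge4$ and fix a 1-planar drawing of $G$. There is a connected loopless plane multigraph $M$ on $V(G)$ such that:*

* *every face of $M$ is a triangle or a kite;*
* *every uncrossed edge of $G$ is an edge of $M$;*
* *the kites correspond bijectively to the crossings, and the two crossing edges are the diagonals of the kite.*

*Proof.* Turn each crossing $z$ into a vertex. Its neighbours $v_1,\dots,v_4$, in cyclic order, are distinct vertices of $G$, and opposite ones have different colours. For each $i$, add a new edge $v_iv_{i+1}$ closely following the path $v_izv_{i+1}$. Now the four faces at each $z$ have length 3. Add further edges through the other faces until the multigraph is connected.

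A face of length 2 is bounded by two parallel edges, at least one of which is new. Delete a new one. This does not change the vertex sequence of any other face. Repeat until no face of length 2 remains.

Suppose a face has a boundary walk $u_1u_2u_3u_4\cdots$ of length at least 4. We cannot have both $u_1=u_3$ and $u_2=u_4$, since the two corresponding chords would be closed curves on the sphere crossing exactly once. So we can cut off a face of length 3 by a chord that is not a loop. Repeat until all faces have length 3. Finally, delete the crossing vertices. ∎

We call $M$ a *frame* of $G$. A mixed edge of $M$ that was added in the construction is *spare*. We use the following notation:

* $\rho$ is the number of spare edges;
* $c$ is the number of kites;
* $t_i$ is the number of triangles with exactly $i$ white vertices;
* $e_W$ is the number of white edges.

Euler's formula gives
$$2c+t_0+t_1+t_2+t_3=2n-4.\tag{2}$$
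Counting sides of faces shows that $M$ has $c+t_1+t_2$ mixed edges and that $2e_W=c+t_2+3t_3$. In particular, $m=3c+t_1+t_2-\rho$. Substituting into $\sigma=9(2n-4)-6y-5m$ gives
$$\sigma=9t_0+4t_1+t_2+5\rho+6(e_W-y).\tag{3}$$

A *white component* is a component of the submultigraph of $M$ induced by the white vertices. Black components are defined in the same way. The white vertices of any face lie in a single white component.

For a white component $K$, let $t_1(K)$, $t_2(K)$ and $\rho(K)$ count the corresponding triangles and spare edges that meet $K$. Put
$$\omega(K)=4t_1(K)+t_2(K)+5\rho(K)+6\bigl(|E(K)|-|V(K)|\bigr).$$
Then (3) becomes
$$\sigma=9t_0+\sum_K\omega(K).\tag{4}$$

The *apex* of a two-coloured triangle is the vertex whose colour differs from that of the other two. If two mixed edges are consecutive around a vertex $v$, then the face between them is a triangle with apex $v$. A *leaf* is a vertex of degree 1 in its black or white component.

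**Lemma 4.** *If a leaf $v$ is not the apex of any triangle, then $d_G(v)\le2$ and $\rho>0$.*

*Proof.* Every vertex has degree at least 2 in $M$, and no two mixed edges are consecutive at $v$. So $v$ has exactly two edges in $M$: a monochromatic edge $vv'$ and a mixed edge $vu$.

Each of the two faces at $v$ supplies an edge joining $v'$ to $u$. This is its third side if the face is a triangle, and a diagonal if it is a kite. The two edges so supplied are distinct, since otherwise $M$ would be a 3-cycle.

As $G$ is simple, one of these two edges is spare. Thus $\rho>0$, and at least one face at $v$ is a triangle. So $v$ lies on at most one kite, and $d_G(v)\le2$. ∎

Cycles in $M$ are allowed to have length 2.

**Lemma 5.** *Suppose every white vertex has degree at least 3 in $G$, and let $K$ be a white component.*

*(a) If $K$ is a tree, then $\omega(K)\ge2$. Equality implies that $K$ is a path with at least one edge and that $t_2(K)=\rho(K)=0$.*

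*(b) If $K$ is not a tree, then $\omega(K)\ge0$. If moreover $\omega(K)\le3$, then $K$ is a cycle, $t_1(K)=\rho(K)=0$ and $t_2(K)=\omega(K)$.*

*Proof.* By Lemma 4, $t_1(K)$ is at least the number of leaves of $K$.

If $K$ is a single vertex, it is the apex of at least three triangles, so $\omega(K)\ge12-6$. Any other tree has at least two leaves, so $\omega(K)\ge8-6$. Equality forces exactly two leaves and $t_2(K)=\rho(K)=0$.

If $K$ is not a tree, every term of $\omega(K)$ is nonnegative. Then $\omega(K)\le3$ forces $|E(K)|=|V(K)|$ and $t_1(K)=\rho(K)=0$. So $K$ has no leaf and is a cycle. ∎

Call a frame *cyclic* if $t_0=t_1=\rho=0$ and every white component is a cycle. In a cyclic frame, $\sigma=t_2$ by (3).

**Proposition 6.** *We always have $\sigma(G)\ge0$. If $\sigma(G)\le1$, then $y\ge1$ and every frame of $G$ is cyclic.*

*Proof.* Use induction on $y$. If $y=0$, then $\sigma=18x-36\ge18$. If a white vertex $v$ has degree at most 2, then
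$$\sigma(G)=\sigma(G-v)+12-5d_G(v)\ge\sigma(G-v)+2\ge2.\tag{5}$$
Otherwise both assertions follow from (4) and Lemma 5. ∎

In particular, (1) holds.

## 3. The structure of cyclic frames

In this section $M$ is a cyclic frame. Each white cycle has two *sides*, the open discs that it bounds.

**Lemma 7.** *Let $S$ be a side of a white cycle $K=w_1\cdots w_\ell$, and suppose $S$ is not a face. Read indices modulo $\ell$.*

*(a) Each $w_i$ has exactly one edge $w_ib_i$ of $M$ going into $S$, and $b_i$ is black.*

*(b) The face in $S$ along $w_iw_{i+1}$ is a triangle if $b_i=b_{i+1}$. Otherwise it is the kite $w_iw_{i+1}b_{i+1}b_i$.*

*(c) There is no $i$ with $b_{i-1}=b_{i+1}\ne b_i$.*

*Proof.* Edges from $w_i$ into $S$ are mixed, since $K$ is a whole white component. If there were none, the face in $S$ at $w_i$ would have two white edges. It would then be a white triangle with boundary $K$, and hence equal to $S$. If there were at least two, $w_i$ would be an apex, contrary to $t_1=0$. This proves (a), and (b) follows.

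In the situation of (c), two different kites would have diagonals joining $w_i$ to $b_{i+1}$. This is impossible because $G$ is simple. ∎

The $\ell$ faces in (b) form the *band* of $K$ in $S$. Every kite, and every triangle with exactly two white vertices, belongs to exactly one band. The black vertices of a band lie in one black component. Part (c) has the following consequence.

> **(B)** A band of length 2 consists of two triangles. A band of length 3 consists of three kites or of three triangles.

Call a white cycle *separating* if neither of its sides is a face. Let $k$ be the total length of the separating white cycles, and let $a=t_3$.

A nonseparating white cycle has a white triangle on one side and a band on the other. Hence $y=3a+k$, and counting the faces in bands gives $c+\sigma=3a+2k$. Now (2) gives $2x-4=a+2k-\sigma$. Therefore
$$5k=6x-12-y+3\sigma,\qquad 5a=2y-2x+4-\sigma.\tag{6}$$

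The frame has $a+\sigma$ triangles in all. For a side $S$, let $\tau(S)$ be the number of triangles in $S$.

**Lemma 8.** *Let $S$ be a side of a white cycle $K$ of length $\ell$. Then $\tau(S)\equiv\ell\pmod2$ and $\tau(S)\ge1$. If $\tau(S)=1$, then the triangle in $S$ is white, $\ell=3$, and the number of black vertices in $S$ is divisible by 3.*

*Proof.* Summing the lengths of the faces in $S$ counts the edges of $K$ once and the edges inside $S$ twice. This gives the congruence.

For the other assertions, use induction on the number of faces in $S$. They are clear if $S$ is a face. So suppose $S$ is not a face and $\tau(S)\le1$. Let $B$ be the black component that meets the band of $K$ in $S$. Then $B$, and every face of $M$ incident with it, lies in $S$.

If $B$ were a single vertex, the band would consist of $\ell\ge2$ triangles. If $B$ were any other tree, two of its leaves would be apexes of distinct triangles, by Lemma 4. So $B$ contains a cycle. Viewed as a plane multigraph on its own, $B$ therefore has a face not containing $K$.

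Let $F$ be any such face of $B$. Then $F\subset S$. Since $t_0=t_1=0$, there is a kite in $F$ along an edge of $B$. The white edge of this kite belongs to a white cycle $K_F\subset F$. Let $S_F$ be the side of $K_F$ not containing $B$. Then $S_F\subset F$, and $S_F$ contains fewer faces of $M$ than $S$ does. By induction, $\tau(S_F)\ge1$.

Different faces $F$ are disjoint. Hence there is only one such $F$, and $\tau(S)=\tau(S_F)=1$. By induction, the unique triangle in $S$ is white, $K_F$ has length 3, and the number of black vertices in $S_F$ is divisible by 3.

In particular, no vertex of $B$ is an apex, so $B$ has no leaves by Lemma 4. As $B$ is connected and has exactly two faces, it is a cycle. The cycles $K$ and $K_F$ lie on opposite sides of it.

Consider the bands of $K$ and of $K_F$ that face $B$. Both consist of kites only. In each band the black edges form a closed walk in $B$, which never backtracks by Lemma 7(c). The walk uses no edge twice, because all kites of the band lie on the same side of $B$. So it goes around $B$ exactly once. Thus $K$, $B$ and $K_F$ all have length 3.

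The two bands fill the annulus between $K$ and $K_F$. Hence $S$ contains exactly three more black vertices than $S_F$. ∎

**Proposition 9.** *A cyclic frame with $\sigma\le2$ has the following properties.*

*(a) $k\notin\{1,2\}$, and if $k=3$ then $\sigma=0$.*

*(b) If $a+\sigma=2$, then $\sigma=0$ and $3\mid x$.*

*(c) If $k=5$, then $a+\sigma\ge6$.*

*Proof.* A white 2-cycle would be separating, and (B) would give $\sigma=t_2\ge4$. So all white cycles have length at least 3, and $k\notin\{1,2\}$. If $k=3$, then all white cycles have length 3, and (B) gives $3\mid\sigma$. This proves (a).

For (b), take any white cycle. By Lemma 8, each of its sides contains exactly one of the two triangles. By the same lemma, both triangles are white, and each side contains a multiple of three black vertices.

If $k=5$, there is a white 5-cycle. By Lemma 8, each of its sides contains an odd number of triangles, and this number is not 1. This proves (c). ∎

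## 4. The upper bound in Theorem 1

Let $3\le x\le y\le6x-12$. Let $r\in\{0,\dots,4\}$ be the residue of $18x+12y-36$ modulo 5. A graph with these part sizes has $\Phi(x,y)$ edges exactly when $\sigma=r$. It has $\Phi(x,y)-1$ edges exactly when $\sigma=r+5$.

Guided by (6), define the *coordinates* of $(x,y)$ by
$$k=\frac{6x-12-y+3r}{5},\qquad a=\frac{2y-2x+4-r}{5}.$$
These are integers with $a\equiv r\pmod 2$, and
$$x=k+2+\frac{a-r}{2},\qquad y=k+3a .$$
The range $x\le y\le 6x-12$ and the list of exceptional pairs translate as follows.

**Table 1.**

| $r$ | range | exceptional cases |
|---|---|---|
| 0 | $k\ge0,\ a\ge2$ | $k\in\{1,2\}$; or $a=2$ and $3\nmid k$; or $(k,a)=(5,4)$ |
| 1 | $k\ge1,\ a\ge1$ | $k\in\{1,2,3\}$; or $a=1$; or $(k,a)=(5,3)$ |
| 2 | $k\ge2,\ a\ge2$ | $(k,a)=(3,2)$, that is, $(x,y)=(5,9)$ |
| 3 | $k\ge2,\ a\ge1$ | none |
| 4 | $k\ge3,\ a\ge0$ | $(k,a)=(3,0)$, that is, $(x,y)=(3,3)$ |

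By (1), it remains to show that $\sigma(G)=r$ is impossible for an exceptional pair. Suppose that $\sigma(G)=r$.

**Case $r\in\{0,1\}$.** By Proposition 6, a frame of $G$ is cyclic. By (6), its parameters $k,a$ are the coordinates of $(x,y)$. In each of the first two rows of Table 1, the three exceptional cases contradict parts (a), (b) and (c) of Proposition 9, respectively. Here we use that $x=k+3$ when $r=0$ and $a=2$.

**Case $(x,y)=(5,9)$.** Here $\sigma=2$. If some white vertex had degree at most 2, then by (5) its deletion would leave a graph with part sizes $(5,8)$ and slack 0. The previous case excludes this. So Lemma 5 applies to a frame of $G$.

If no white component is a tree, then the frame is cyclic by (4) and Lemma 5(b). By (6) it has $k=3$, which contradicts Proposition 9(a).

Otherwise, by (4) and Lemma 5, one white component is a path with at least one edge, all others are cycles, and $t_2=\rho=0$. Suppose a white vertex $w$ has two white edges and lies on no white triangle. Each of these two edges lies on two kites. The four kites are distinct and give four diagonals at $w$. The two white edges are not consecutive around $w$ on either side, so $w$ also has at least two mixed edges in $M$. Neither is spare, so $d_G(w)\ge6>x$, which is impossible.

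Hence the path is a single edge and every other white component has three vertices. This gives $y\equiv2\pmod3$, contradicting $y=9$.

**Case $(x,y)=(3,3)$.** Here $m\le9<10=\Phi(3,3)$.

This proves the upper bound. ∎

## 5. The constructions

We start from a connected simple plane graph on black vertices and fill its faces with white vertices. The edges of the black graph are only guides and are erased at the end.

The triple defined below and the addition of vertices of degree 2 come from [3]. Constructions with nested cycles appear in [1, 3].

### 5.1 Rings, triples and ladders

Let $b_1,b_2,\dots$ be black vertices met in order along the boundary of a face, where consecutive terms may coincide. Let $w_1,w_2,\dots$ be new white vertices placed in order along a parallel curve inside the face.

The *strip* between these sequences consists of the edges $w_ib_i$, together with the two edges $w_ib_{i+1}$ and $w_{i+1}b_i$ whenever $b_i\ne b_{i+1}$. These last two edges cross inside the quadrilateral $w_iw_{i+1}b_{i+1}b_i$. The strip is 1-planar. It has no parallel edges provided that
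$$\text{there is no $i$ with } b_{i-1}=b_{i+1}\ne b_i.\tag{7}$$

A *padding* of a face is a cyclic sequence obtained from its boundary walk by repeating some terms (possibly none) consecutively. If the black graph is a single vertex, its face has length 0 and the paddings are the constant sequences. A boundary walk of a simple graph backtracks only at vertices of degree 1. So (7) holds whenever all such vertices are repeated.

We use three fillings.

* **Ring.** Take a padding of length $\ell\ge3$ of a face of length $\lambda$. Place $\ell$ white vertices on a circle in the face and draw the closed strip. This has $\ell+2\lambda$ edges and leaves the disc inside the circle empty.
* **Triple.** This is the ring with $\ell=\lambda=3$. It is a drawing of $K_{3,3}$ in a black triangle.
* **Ladder.** Write a padding of length $2\ell$ as $p_1,\dots,p_\ell,q_\ell,\dots,q_1$. Place $w_1,\dots,w_\ell$ on an arc through the middle of the face. Draw the strip to $(p_i)$ on one side of the arc and the strip to $(q_i)$ on the other. This has $6\ell-4-2j$ edges, where $j$ is the total number of equalities $p_i=p_{i+1}$ and $q_i=q_{i+1}$. It is simple if both sequences satisfy (7) and no $w_i$ receives the same neighbour from both strips.

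In any drawing with a crossing, we can also add a white vertex of degree 2. Place it beside the crossing and join it to the two black ends by following the crossing edges. This creates no new crossing and increases $\sigma$ by 2.

### 5.2 Two operations preserving the slack

Suppose a drawing contains a triple with nothing else inside its black triangle. Each of the following operations produces another drawing with this property.

**Operation A.** Remove the three white vertices of the triple. Split the black triangle into three triangles with a new black vertex, and put a triple in each. This changes $(x,y,m)$ by $(1,6,18)$.

**Operation B.** Put a new black triangle in the empty central disc of the triple. Join it to the three white vertices by a closed strip, and put a new triple inside it. This changes $(x,y,m)$ by $(3,3,18)$.

Both operations preserve $\sigma$ and $r$. In coordinates, A sends $(k,a)$ to $(k,a+2)$, and B sends $(k,a)$ to $(k+3,a)$.

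### 5.3 Starting graphs

We use the following black plane graphs. All their inner faces are triangles, and $\lambda$ is the length of the outer face.

| graph | description | vertices | inner faces | $\lambda$ |
|---|---|---|---|---|
| $P_1$ | one vertex | 1 | 0 | 0 |
| $P_2$ | one edge | 2 | 0 | 2 |
| $T_s$ | an $s$-gon triangulated by chords | $s$ | $s-2$ | $s$ |
| $L_5$ | a triangle with a pendant edge | 4 | 1 | 5 |
| $L_7$ | a triangle with a pendant path of length 2 | 5 | 1 | 7 |
| $D_6$ | two triangles sharing a vertex | 5 | 2 | 6 |
| $D_8$ | two disjoint triangles joined by an edge | 6 | 2 | 8 |

For two such graphs $B_1,B_2$, define $R_\ell(B_1,B_2)$ as follows. Put $\ell$ white vertices on the equator, and put $B_1$ and $B_2$ in opposite hemispheres. Join each $B_i$ to the equator by a ring, using a padding of length $\ell$ of its outer face in which every vertex of degree 1 is repeated. Put a triple in every inner face.

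Such a padding exists if $\ell-\lambda(B_i)$ is at least the number of vertices of degree 1 in $B_i$. This holds in every case below. If there are $h$ inner faces in total, the resulting graph is simple and has
$$y=\ell+3h,\qquad m=9h+2\ell+2\lambda(B_1)+2\lambda(B_2).$$

For $s\in\{4,6\}$, obtain $Q_s$ from $T_s$ by putting a triple in every inner face and a ladder without repetitions in the outer face. Obtain $Q_4^+$ from $Q_4$ by adding a white vertex of degree 2 beside a crossing of the ladder.

Draw $K_{3,6}$ as two triples on the two sides of a black triangle. Deleting one white vertex gives a drawing of $K_{3,5}$.

**Table 2.**

| $r$ | $(k,a)$ | graph | $(x,y,m)$ |
|---|---|---|---|
| 0 | $(0,2)$ | $K_{3,6}$ | $(3,6,18)$ |
| 0 | $(4,4)$ | $R_4(T_4,T_4)$ | $(8,16,60)$ |
| 0 | $(8,4)$ | $R_8(D_8,D_8)$ | $(12,20,84)$ |
| 0 | $(5,6)$ | $R_5(T_5,T_5)$ | $(10,23,84)$ |
| 1 | $(4,3)$ | $R_4(T_4,T_3)$ | $(7,13,49)$ |
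| 1 | $(6,3)$ | $R_6(D_6,L_5)$ | $(9,15,61)$ |
| 1 | $(8,3)$ | $R_8(D_8,L_7)$ | $(11,17,73)$ |
| 1 | $(5,5)$ | $R_5(T_5,T_4)$ | $(9,20,73)$ |
| 2 | $(2,2)$ | $Q_4$ | $(4,8,26)$ |
| 2 | $(4,2)$ | $R_4(T_3,T_3)$ | $(6,10,38)$ |
| 2 | $(6,2)$ | $R_6(L_5,L_5)$ | $(8,12,50)$ |
| 2 | $(3,4)$ | $Q_6$ | $(6,15,50)$ |
| 3 | $(2,1)$ | $K_{3,5}$ | $(3,5,15)$ |
| 3 | $(3,1)$ | $R_3(T_3,P_1)$ | $(4,6,21)$ |
| 3 | $(4,1)$ | $R_4(T_3,P_2)$ | $(5,7,27)$ |
| 4 | $(3,2)$ | $Q_4^+$ | $(4,9,28)$ |
| 4 | $(4,2)$ | $R_4(T_4,P_1)$ | $(5,10,34)$ |
| 4 | $(5,2)$ | $R_5(T_3,T_3)$ | $(6,11,40)$ |

In every row $18x+12y-36-5m=r$, and the drawing contains a triple to which Operations A and B apply.

### 5.4 The lower bound in Theorem 1

**Nonexceptional pairs with $a>0$.** From a row of Table 2 with coordinates $(k_0,a_0)$, the two operations give graphs of slack $r$ at all coordinates $(k_0+3i,\,a_0+2j)$ with $i,j\ge0$. Subject to $a\equiv r\pmod2$, this covers the following:

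* $r=0$: all $k\ge0$ divisible by 3 with $a\ge2$, and all $k\ge3$ with $a\ge4$ except $(5,4)$;
* $r=1$: all $k\ge4$, $a\ge3$ except $(5,3)$;
* $r=2$: all $k\ge2$, $a\ge2$ except $(3,2)$;
* $r=3$: all $k\ge2$, $a\ge1$;
* $r=4$: all $k\ge3$, $a\ge2$.

By Table 1, these are all the nonexceptional pairs with $a>0$.

**Nonexceptional pairs with $a=0$.** Here $y=x\ge4$ and $\Phi=6x-8$. This value is known to be attained [3, 5], and we include a short construction.

Take the black path $1,2,\dots,x$. Pad its only face by repeating each end once, and insert the ladder with
$$(p_i)=(2,1,1,2,3,\dots,x-2),\qquad (q_i)=(3,4,\dots,x,x,x-1).$$
For $x=4$ these sequences are $(2,1,1,2)$ and $(3,4,4,3)$. Both sequences satisfy (7).

The neighbours of $w_i$ in the first strip are at most $\min\{x-2,\max\{2,i-1\}\}$. Those in the second strip are at least $\max\{3,\min\{x-1,i+1\}\}$, which is larger. So the graph is simple, and it has $6x-8$ edges.

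**Exceptional pairs.** For $x=3$, the exceptional pairs are $(3,3)$ and $(3,4)$. The graphs $K_{3,3}$ and $K_{3,4}$ have $\Phi-1$ edges.

Let $x\ge4$ and $r\in\{0,1\}$. Then $y>x$. The pair $(x,y-1)$ has residue $r+3$ and is not exceptional, so we have constructed a graph of slack $r+3$ for it. Adding a white vertex of degree 2 gives slack $r+5$, that is, $\Phi(x,y)-1$ edges.

Finally, for $(5,9)$, add two white vertices of degree 2 to $R_4(T_3,P_2)$. This gives $31=\Phi(5,9)-1$ edges.

The proof of Theorem 1 is complete. ∎

## 6. Disc drawings: proof of Theorem 2

For a disc drawing with $m$ edges, put $\sigma'=9x+12y-18-5m$. Let $u=3x-6-y$, so that $u\ge1$. It suffices to show that every disc drawing has $\sigma'\ge2$ and that some disc drawing has $\sigma'\le6$.

**Upper bound.** Triangulate the outside of the disc using the $x$ black vertices, and put a triple in each of the $x-2$ triangles. The resulting graph has $y+3x-6$ white vertices and $m+9x-18$ edges. Its slack is therefore $\sigma'$.

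Suppose $\sigma'\le1$. Then a frame of this drawing is cyclic, by Proposition 6. Any two consecutive black vertices on the boundary of the disc are the black ends of a crossing in an added triple. So the frame has only one black component.

By Lemma 7, a separating white cycle has black vertices on both sides. Hence there is no such cycle, and $k=0$. Now (6) gives $0=u+3\sigma'$, contradicting $u\ge1$ and $\sigma'\ge0$.

**Lower bound.** First let $u\equiv4$, $1$ or $3\pmod5$, and put $j=0$, $1$ or $2$ respectively. For this step we assume only $x-1\le y\le3x-7$. Set
$$\ell=\frac{u+6+3j}{5},\qquad s=2\ell-j,\qquad h=x-s .$$
Then $\ell\ge\max\{2,j+1\}$, $s\ge3$ and $y=\ell+3h$. Also $2h=(y-x)+(\ell-j)\ge0$.

Cut the disc by chords into an $s$-gon and $h$ triangles. Put a triple in each triangle. In the $s$-gon put a ladder with $\ell$ white vertices, taking $p_1=p_2$ if $j\ge1$ and also $q_1=q_2$ if $j=2$, with no other repetitions. The graph is simple and has $9h+6\ell-4-2j$ edges. This gives $\sigma'=2+j\le4$.

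If $u\equiv0$ or $2\pmod5$, apply this construction to $(x,y-1)$ and add a white vertex of degree 2. This gives $\sigma'=5$ or $6$. ∎
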